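\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\mm}{\mathcal M}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\tm}{T_{\max}}
\newcommand{\Ao}{\mathring A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Optimal pinching for the mean curvature flow\\ of submanifolds of $\cp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean curvature flow of closed $m$-dimensional submanifolds of $\cp^n$ under the condition $|A|^2\le \frac1{m-1}|H|^2+2$, used by Huisken and Baker in the sphere. If $n\ge7$ and the codimension $k$ is smaller than $m$, we prove that the flow converges either to a round point or to a linear subspace. The constant $2$ is optimal for every $k\ge2$. The range $k<m$ is also optimal, since no positive constant works for $k\ge m$. We further obtain an asymptotically optimal condition in arbitrary codimension, and show that for hypersurfaces the constant $2$ can be increased. These results improve theorems of Pipoli--Sinestrari and Lei--Xu.
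\end{abstract}

\section{Introduction}

Let $\mm$ be a closed connected manifold of dimension $m$, and let $F_0:\mm\to\cp^n$ be an immersion of codimension $k=2n-m\ge1$. The Fubini--Study metric is normalized to have sectional curvatures in $[1,4]$. We write $A$ for the second fundamental form and $H$ for the mean curvature vector. The mean curvature flow of $\mm_0=F_0(\mm)$ is the solution $\mm_t=F(\mm,t)$ of
\[
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\]
on its maximal interval $[0,\tm)$. If $\tm<\infty$, then $|A|$ is unbounded. We ask for which $b$ and $k$ the behavior of the flow is determined by the pinching condition
\begin{equation}\label{pinch}
|A|^2\le\frac1{m-1}|H|^2+b .
\end{equation}
Our main result is as follows.

\begin{Theorem}\label{main}
Let $m\ge4$ and $k<m$. Set $b=2$, except for the four pairs $(m,k)=(4,2),(5,3),(6,4),(7,5)$, where we set $b=\frac12$. If \eqref{pinch} holds on $\mm_0$, then it holds strictly on $\mm_t$ for $0<t<\tm$, and one of the following occurs:
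\begin{itemize}
\item[1)] $\tm<\infty$ and $\mm_t$ contracts to a round point;
\item[2)] $\tm=\infty$ and $\mm_t$ converges smoothly to a totally geodesic submanifold.
\end{itemize}
In case 2), $m$ is even and the limit is a linear subspace $\cp^{m/2}$.
\end{Theorem}

A round point means that $\mm_t$ shrinks to a point and converges, after rescaling, to a round sphere. The four exceptional pairs have $n\le6$. Thus for $n\ge7$ the constant is $2$ in every codimension $k<m$.

\begin{Corollary}
Under the hypotheses of Theorem \ref{main}, $\mm$ is diffeomorphic to $\mathbb S^m$ or to $\cp^{m/2}$.
\end{Corollary}

Neither the constant nor the range of codimensions can be improved.

\begin{Theorem}\label{sharp}
Let $m\ge4$. In each of the following cases there is a closed embedded submanifold which satisfies \eqref{pinch} strictly, and for which both 1) and 2) fail:
\begin{itemize}
\item[(a)] $k\ge2$ and $b>2$;
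\item[(b)] $k\ge m$ and $b>0$.
\end{itemize}
In (a) we can take $\min|H|$ arbitrarily large, and in (b) we can take $\max|A|$ arbitrarily small.
\end{Theorem}

Two natural questions remain after Theorem \ref{sharp}: what survives for $k\ge m$, and whether $2$ is optimal for $k=1$. The next result addresses both.

\begin{Theorem}\label{ext}
There are positive constants $C_m,\ep_m$, depending only on $m$, such that $\mm_t$ contracts to a round point in finite time in each of the following cases:
\begin{itemize}
\item[(a)] $m\ge4$, $k$ is arbitrary, and on $\mm_0$ we have $H\ne0$ and
\[
|A|^2<\frac1{m-1}|H|^2+2-C_m|H|^{-2/3};
\]
\item[(b)] $m\ge5$, $k=1$, and \eqref{pinch} holds on $\mm_0$ with $b=2+\ep_m$.
\end{itemize}
\end{Theorem}

By (a), any $b<2$ is admissible in any codimension if $|H|$ is large enough. By Theorem \ref{sharp}(a), this threshold is optimal for $k\ge2$.

Convergence to a round point was first proved by Huisken \cite{H1} for convex hypersurfaces of Euclidean space. Andrews and Baker \cite{AB} treated pinched submanifolds of higher codimension, and Liu, Xu and Zhao \cite{LXZ} allowed a general ambient manifold, with $b$ sufficiently negative. In the unit sphere, Huisken \cite{H3} and Baker \cite{Ba} obtained the alternative 1), 2) for $m\ge4$ and every $k$, under the strict form of \eqref{pinch} with $b=2$.

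In $\cp^n$, Pipoli and Sinestrari \cite{PS} proved the alternative under the strict form of \eqref{pinch}, with $b=2$ for $k=1$, $m\ge5$, and with $b=\frac{m-3-4k}m$ for $n\ge7$, $2\le k<\frac{m-3}4$. The strongest earlier results that we know are those of Lei and Xu \cite{LX}, who assume:
\begin{itemize}
\item for $2\le k<m-4$, the strict form of \eqref{pinch} with $b=2-\frac3m$;
\item for $k\ge m-4\ge2$, that $|A|^2<\psi_0(|H|^2)$, where $\psi_0(x)-\frac x{m-1}$ is nonpositive and tends to $-\frac3m$ as $x\to\infty$;
\item for $k=1$, that $|A|^2<\varphi_0(|H|^2)$, where $\varphi_0(x)-\frac x{m-1}$ is at least $2$ and tends to $2$.
\end{itemize}
Theorem \ref{main} strictly improves these results for all $2\le k<m$; it is not new for $k=1$. In the remaining cases $k\ge m$ and $k=1$, Theorem \ref{ext} improves them where $|H|$ is large, but does not contain them. Other rank one symmetric spaces are considered by Koike \cite{Ko}, and a weaker pinching in $\cp^n$, allowing other singularities, by Vogiatzi \cite{V}. We do not know whether $b=2$ works for the four exceptional pairs (see Remark \ref{rem}), nor the best constant for hypersurfaces.

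We follow the general scheme of \cite{PS}, and use from \cite{LX} a gradient inequality which contains a good term of order zero. With $b=2$ the leading reaction terms cancel, so the lower order terms have to be estimated with little loss. The main new tool is Lemma \ref{lT}, which bounds the interaction between the normal curvature and the ambient curvature. It shows that the two parts of this term cannot be large at the same time.

Section 2 collects the evolution equations. Section 3 contains the algebraic estimates and the invariance of \eqref{pinch}, and Section 4 the improvement of pinching. Sections 5 and 6 complete the proof of Theorem \ref{main}. Theorems \ref{ext} and \ref{sharp} are proved in Sections 7 and 8.

\section{Preliminaries}

Let $J$ be the complex structure. For $X$ tangent and $\xi$ normal, we split
\[
JX=PX+\Phi X,\qquad J\xi=w(\xi)+f\xi
\]
into tangent and normal parts, in this order. Then $P$ and $f$ are skew, $w=-\Phi^*$, and $|w(\xi)|^2+|f\xi|^2=|\xi|^2$. At each point we choose an orthonormal normal frame $\nu_1,\dots,\nu_k$ with $H=|H|\nu_1$; if $H=0$, any frame will do. We set $w_\alpha=w(\nu_\alpha)$ and
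\[
\theta=|\Phi|^2=m-|P|^2=k-|f|^2,\qquad \theta_1=|w_1|^2,\qquad \theta_2=\theta-\theta_1,\qquad \tau=1-\theta_1 .
\]
Since $f$ is skew, $|f|^2\ge2|f\nu_1|^2=2\tau$, and so
\begin{equation}\label{theta}
\theta_1\le\theta\le k-2\tau .
\end{equation}
Since $m+k$ is even, $k<m$ means $k\le m-2$. If $m$ is odd, then $P$ has a kernel and $\theta\ge1$.

Let $B=\sum B^\alpha\otimes\nu_\alpha$, where the $B^\alpha$ are symmetric endomorphisms of the tangent space. We let $w$ and $f$ act on the normal factor, put $LB=\sum[P,B^\alpha]\otimes\nu_\alpha$, and define
\begin{align*}
R(B)&=\sum_{\alpha,\beta}\big(\la B^\alpha,B^\beta\ra^2+|[B^\alpha,B^\beta]|^2\big),\\
S(B)&=3|wB|^2-3|LB|^2-4\la fB,LB\ra,\\
T(B)&=\sum_{\alpha,\beta}\la[B^\beta,B^\alpha]w_\alpha,w_\beta\ra .
\end{align*}
These do not depend on the frame. The operator $L$ is skew and commutes with $f$. Finally, $\Ao=A-\frac1m g\otimes H$ is the traceless second fundamental form, and
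\[
y=\frac{|H|^2}{m(m-1)},\qquad \Box=\tfrac12(\partial_t-\Delta).
\]
Condition \eqref{pinch} then reads $|\Ao|^2\le y+b$.

The next lemma is \cite[Lemma 2.1]{PS} with the curvature tensor of $\cp^n$ inserted. This computation is carried out in \cite[\S2]{LX}.

\begin{Lemma}\label{evol}
Along the flow,
\begin{align*}
\Box|\Ao|^2&=-|\nabla\Ao|^2+R(\Ao)+(m-1)y|\Ao^1|^2-m|\Ao|^2+S(\Ao)+4T(\Ao),\\
\Box y&=-\frac{|\nabla H|^2}{m(m-1)}+y\big(|\Ao^1|^2+(m-1)y+m+3\theta_1\big).
\end{align*}
\end{Lemma}

The following inequality is also from \cite[\S2]{LX}. We include a short proof.

\begin{Lemma}
On any submanifold of $\cp^n$,
\begin{equation}\label{kato}
|\nabla A|^2\ge\frac3{m+2}|\nabla H+2\Phi P|^2+2|\Phi P|^2+2\theta(m-\theta).
\end{equation}
\end{Lemma}

\begin{proof}
Put $D(X,Y,Z)=-\la PX,Y\ra\Phi Z-\la PX,Z\ra\Phi Y$. The Codazzi equation says that
\[
(\nabla_XA)(Y,Z)-(\nabla_YA)(X,Z)=D(X,Y,Z)-D(Y,X,Z).
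\]
Hence $\nabla A-D$ is totally symmetric, and its trace is $\nabla H+2\Phi P$. The cyclic sum of $D$ vanishes, so $D$ is orthogonal to $\nabla A-D$. Moreover $|D|^2=2|P|^2|\Phi|^2+2|\Phi P|^2$. We conclude by the inequality $|K|^2\ge\frac3{m+2}|\tr K|^2$ for totally symmetric $3$-tensors \cite[Lemma 2.2]{H1}.
\end{proof}

By Young's inequality, \eqref{kato} gives for $0<a<\frac3{m+2}$
\begin{equation}\label{kato2}
|\nabla A|^2-a|\nabla H|^2\ge2\theta(m-\theta)+\Big(2-\frac{12a}{3-(m+2)a}\Big)|\Phi P|^2 .
\end{equation}
For $a=\frac1{m-1}$ the last coefficient is $2-\frac{12}{2m-5}$. Since $|\Phi P|^2\le\theta$, we obtain for $k\le m-2$
\begin{equation}\label{G}
|\nabla A|^2-\frac{|\nabla H|^2}{m-1}\ge G:=\begin{cases}2\theta(m-\theta)&\text{if }m\ge6,\\ 2\theta&\text{if }m=4,5.\end{cases}
\end{equation}
In both cases $G\ge2\theta$.

\section{Invariance of pinching}

For $B$ as above, let $B_-=\sum_{\alpha\ge2}B^\alpha\otimes\nu_\alpha$ and
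\[
\rho_1=|B^1|^2,\quad\rho_2=|B_-|^2,\quad\rho=\rho_1+\rho_2,\quad z=\sqrt{\rho_1\rho_2},\quad\Sigma=\sum_{\alpha\ge2}\la B^1,B^\alpha\ra^2 .
\]
Note that $\Sigma\le z^2$. We estimate $R$, $S$ and $T$ in turn. For $R$ we use the inequality of Li and Li \cite[Theorem 1]{LL}, which states that $R(B)\le\frac32|B|^4$ for every family of symmetric matrices.

\begin{Lemma}\label{lR}
Let $\Gamma=\max\{2\Sigma,\frac12\min(z^2,\rho_2^2)\}$ and $N=2z^2+\frac12\rho_2^2-\Gamma$. Then $N\ge0$ and $R(B)\le\rho^2+N$.
\end{Lemma}

\begin{proof}
It is clear that $N\ge0$. Write $R(B)=\rho_1^2+X+R(B_-)$, where $X=2\Sigma+2\sum_{\alpha\ge2}|[B^1,B^\alpha]|^2$. As in \cite{AB}, diagonalize $B^1$ and split $B^\alpha$ into its diagonal part $D^\alpha$ and the remainder $O^\alpha$. Then
\begin{equation}\label{comm}
\la B^1,B^\alpha\ra^2\le\rho_1|D^\alpha|^2,\qquad|[B^1,B^\alpha]|^2\le2\rho_1|O^\alpha|^2 .
\end{equation}
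Thus $X\le4z^2-2\Sigma$. Together with $R(B_-)\le\frac32\rho_2^2$, this gives the bound with $2\Sigma$ in place of $\Gamma$.

If $\rho_1\le\rho_2$, then $R(B)-\rho^2\le\frac12\rho^2\le\frac32z^2+\frac12\rho_2^2$. If $\rho_1>\rho_2$, put $\lambda=\rho_2/\rho_1$ and apply the Li--Li inequality to $\sqrt\lambda B^1\otimes\nu_1+B_-$. We get $\lambda X+R(B_-)\le5\rho_2^2$. Hence $X+R(B_-)\le4(1-\lambda)z^2+5\rho_2^2=4z^2+\rho_2^2$, that is, $R(B)-\rho^2\le2z^2$.
\end{proof}

Part (a) of each of the next two lemmas is essentially contained in \cite[\S3.2]{LX}.

\begin{Lemma}\label{lS}
We have
\begin{itemize}
\item[(a)] $S(B)\le3|wB|^2+\frac43|fB|^2\le3\rho$;
\item[(b)] $S(B)\le3\theta_1\rho+\frac{16}3\tau\rho_2+6\sqrt{\theta_1\tau\Sigma}$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a), complete the square in $LB$. For (b), let $u$ be the $\nu_1$-component of $fB_-$. Then $|u|^2\le\tau\rho_2$ and $|u|\le|fB_-|$. Since $f$ and $L$ are skew,
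\[
\la B^1\otimes f\nu_1,LB\ra=-\la B^1,[P,u]\ra=\la u\otimes\nu_1,LB\ra .
\]
So $\la fB,LB\ra=\la fB_-+u\otimes\nu_1,LB\ra$, and
\[
-3|LB|^2-4\la fB,LB\ra\le\tfrac43|fB_-+u\otimes\nu_1|^2=\tfrac43|fB_-|^2+4|u|^2 .
\]
Next, $\sum_{\alpha\ge2}\la w_1,w_\alpha\ra^2\le\theta_1-\theta_1^2=\theta_1\tau$, because $w$ has operator norm at most $1$. Therefore
\[
3|wB|^2\le3\theta_1\rho_1+6\sqrt{\theta_1\tau\Sigma}+3\rho_2-3|fB_-|^2 .
\]
Add these two estimates and use $4|u|^2-\frac53|fB_-|^2\le\frac73\tau\rho_2$.
\end{proof}

We write $T(B)=T_c+T_-$, where $T_c=2\sum_{\alpha\ge2}\la[B^\alpha,B^1]w_1,w_\alpha\ra$ and $T_-=T(B_-)$.

\begin{Lemma}\label{lT}
\begin{itemize}
\item[(a)] We have $T(B)\le\theta\rho$, $|T_c|\le2\sqrt{\theta_1\theta_2}\,z$ and $T_-\le\theta_2\rho_2$. Moreover $T_-\le\frac12\theta_2\rho_2$ if $k=3$, and $T_-=0$ if $k\le2$.
\item[(b)] Let $k\le m$, and let $\mu_1,\dots,\mu_k\in[0,1]$ be the singular values of $w$. Then
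\[
T(B)\le\tfrac12(\mu_1+\dots+\mu_k)\rho,\qquad|T_c|\le\sqrt{2k\theta_1}\,z .
\]
\item[(c)] Let $k\le m$ and $\kappa\ge\min\{2\theta,k\}$. Then there is $j\in[0,2\theta_1]$ such that
\[
4T(B)\le2(\kappa-j)\rho_2+4\sqrt{\kappa j}\,z .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The matrix $[B^\beta,B^\alpha]$ is skew, and has norm at most $\sqrt2|B^\alpha||B^\beta|$ by \eqref{comm}. So each term of $T$ with $\alpha\ne\beta$ is bounded by $|B^\alpha||B^\beta||w_\alpha||w_\beta|$, while those with $\alpha=\beta$ vanish. All the claims follow from the Cauchy--Schwarz inequality.

(b) For the first inequality, choose orthonormal tangent and normal frames with $w_\alpha=\mu_\alpha e_\alpha$. Both sides are affine in each $\mu_\alpha$ separately. We may therefore assume that $\mu_\alpha=1$ for $\alpha\le d$ and $\mu_\alpha=0$ for $\alpha>d$. The case $d\le1$ is trivial, so let $d\ge2$. Then
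\[
T(B)=\sum_{l=1}^m\sum_{\alpha,\beta\le d}\big(B^\alpha_{\alpha l}B^\beta_{\beta l}-B^\alpha_{\beta l}B^\beta_{\alpha l}\big).
\]
For a fixed $l>d$, the inner sum is $(\tr M)^2-\tr M^2\le(d-1)|M|^2$, where $M=(B^\alpha_{\beta l})_{\alpha,\beta\le d}$. These entries are counted twice in $\rho$.

The terms with $l\le d$ involve only the tensor $K_{il\alpha}=B^\alpha_{il}$ on $\mathbb R^d$, and it remains to bound their sum $T'$ by $\frac d2|K|^2$. Since $T'$ depends only on commutators of the $d\times d$ blocks, we may assume that these blocks are traceless. Let $v_l=\sum_\alpha K_{l\alpha\alpha}$, and let $K^s$ be the totally symmetric part of $K$. Then $\tr K^s=\frac23v$, so $|K^s|^2\ge\frac4{3(d+2)}|v|^2$ and
\[
T'=|v|^2+\tfrac12|K|^2-\tfrac32|K^s|^2\le\tfrac12|K|^2+\tfrac d{d+2}|v|^2 .
\]
The tensor $\frac12(v_i\delta_{l\alpha}+v_l\delta_{i\alpha})-\frac1d\delta_{il}v_\alpha$ has scalar product $|v|^2$ with $K$, and squared norm $\frac{(d+2)(d-1)}{2d}|v|^2$. Hence $|v|^2\le\frac{(d+2)(d-1)}{2d}|K|^2$, and $T'\le\frac d2|K|^2$.

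For the second inequality we may assume $k\ge2$ and $w_1=\sqrt{\theta_1}\,e_1\ne0$. After rotating $\nu_2,\dots,\nu_k$, there is an orthonormal tangent frame such that $w_\alpha\equiv c_\alpha e_\alpha$ modulo $e_1$, with $|c_\alpha|\le1$, for $\alpha\ge2$. Put $h=B^1$ and $\Omega_\alpha=e_\alpha e_1^T-e_1e_\alpha^T$. Then
\begin{gather*}
T_c=\sqrt{\theta_1}\sum_{\alpha\ge2}c_\alpha\la B^\alpha,[\Omega_\alpha,h]\ra,\\
|[\Omega_\alpha,h]|^2=2(h_{11}-h_{\alpha\alpha})^2+8h_{1\alpha}^2+2\sum_{l\ne1,\alpha}(h_{1l}^2+h_{\alpha l}^2).
\end{gather*}
Sum the last identity over $\alpha=2,\dots,k$. The diagonal entries contribute at most $2k\sum h_{ii}^2$, and each $h_{il}^2$ with $i<l$ has coefficient at most $2k+4\le4k$. So the sum is at most $2k\rho_1$, and the claim follows.

(c) By (a) and (b), $T\le\frac\kappa2|\cdot|^2$ as a quadratic form, and $T_c^2\le2\kappa\theta_1z^2$. If $\kappa z=0$, take $j=0$. Otherwise define $j$ by $T_c^2=\kappa jz^2$. Evaluating $T$ on $\lambda B^1\otimes\nu_1+B_-$ gives
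\[
\lambda T_c+T_-\le\tfrac\kappa2(\lambda^2\rho_1+\rho_2).
\]
The choice $\lambda=T_c/(\kappa\rho_1)$ yields $T_-\le\frac12(\kappa-j)\rho_2$.
\end{proof}

We now identify the expression that has to be controlled. Let $m\ge4$, $b>0$ and $s\in(0,1]$. Consider a point where $|\Ao|^2=s(y+b)$, and put $B=\Ao/\sqrt s$, so that $\rho=y+b$. By Lemma \ref{lR}, and because $\rho^2+N-y\rho_1\ge b\rho$,
\[
s\big(R(B)-y\rho_1\big)\le\rho^2+N-y\rho_1-(1-s)b\rho .
\]
Inserting this in Lemma \ref{evol}, we find
\begin{equation}\label{key}
\Box|\Ao|^2-s\,\Box y\le-\Big(|\nabla A|^2-\frac{|\nabla H|^2}{m-1}\Big)+sE-s(1-s)b\rho,
\end{equation}
where
\begin{equation}\label{E}
E=N-(m-2)y\rho_2-m(2-b)y-b(m-b)+S(B)-3\theta_1y+4T(B).
\end{equation}

\begin{Proposition}\label{alg}
Let $m,k,b$ be as in Theorem \ref{main}. If $y\ge0$ and $|B|^2=y+b$, then $E<G$.
\end{Proposition}

\begin{proof}
Suppose first that $b=2$. Substituting $y=\rho_1+\rho_2-2$ in the second term of \eqref{E} gives
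\begin{equation}\label{E2}
\begin{split}
E={}&2(m-2)(\rho_2-1)-(m-\tfrac52)\rho_2^2-(m-4)z^2\\
&+4T(B)+\big(S(B)-3\theta_1y-\Gamma\big).
\end{split}
\end{equation}
By Lemma \ref{lS} and $6\sqrt{\theta_1\tau\Sigma}\le2\Sigma+\frac92\theta_1\tau$, the last bracket is at most $6\theta_1+\min\{U_1,U_2\}$, where
\[
U_1=\tfrac{16}3\tau\rho_2+\tfrac92\theta_1\tau,\qquad U_2=3\tau\rho-\tfrac12\min(z^2,\rho_2^2).
\]

\emph{Step 1: reduction of the case $m\ge8$ to $m=8$.} Let $\kappa=\min\{2\theta,m-2\}$, so that $\kappa\ge2\theta_1$. We claim that $G\ge(4+\tau)\kappa$. If $2\theta\le m-2$, then $G=\kappa(m-\theta)\ge5\kappa$. Otherwise $\theta\in[\frac{m-2}2,m-2-2\tau]$ by \eqref{theta}. The function $G$ is concave in $\theta$, and its values at the two endpoints are
\[
\tfrac12(m+2)(m-2),\qquad 4(m-2)+\tau(4m-16-8\tau).
\]
Both are at least $(4+\tau)(m-2)$, which proves the claim.

Lemma \ref{lT}(c) now gives $E-G\le\mathcal E(m,\kappa)+6\theta_1+\min\{U_1,U_2\}$, with
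\begin{align*}
\mathcal E(m,\kappa)={}&-(4+\tau)\kappa-2(m-2)+2(m-2+\kappa-j)\rho_2\\
&-(m-\tfrac52)\rho_2^2-(m-4)z^2+4\sqrt{\kappa j}\,z .
\end{align*}
Regard $m$ and $\kappa$ as real variables, with everything else fixed. Then $\partial_m\mathcal E=-2+2\rho_2-\rho_2^2-z^2<0$. For $\kappa\ge6$ we have $2\sqrt{j/\kappa}\,z\le\frac13+z^2$, and hence
\[
(\partial_m+\partial_\kappa)\mathcal E\le-\tfrac{17}3+4\rho_2-\rho_2^2<0 .
\]
Since $\kappa\le m-2$, it follows that $\mathcal E(m,\kappa)\le\mathcal E(8,\min\{\kappa,6\})$. So in Steps 2 and 3 we may assume
\[
m=8,\qquad0\le j\le2\theta_1\le\kappa\le6 .
\]

\emph{Step 2: $\rho_2\le1$.} We use $U_1$ and maximize over $z$:
\[
E-G\le-4\kappa-12+\big(12+2\kappa-2j+\tfrac{16}3\tau\big)\rho_2-\tfrac{11}2\rho_2^2+\kappa j+6\theta_1+\tfrac92\theta_1\tau .
\]
The right side is increasing for $\rho_2\in[0,1]$, so we may put $\rho_2=1$. Moreover $\kappa j-2\kappa-2j\le-4\theta_1$. Indeed, this expression is at most $-2\kappa$ if $\kappa\le2$, and equals $(\kappa-2)(j-2)-4\le-4$ if $\kappa\ge2$. Thus
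\[
E-G\le-\tfrac{11}2+2\theta_1+\tfrac{16}3\tau+\tfrac92\theta_1\tau=-\tfrac72+\tfrac{47}6\tau-\tfrac92\tau^2<0,
\]
because $(47/6)^2<63$.

\emph{Step 3: $\rho_2\ge1$.} We use $U_2\le3\tau z^2+3\tau\rho_2-\frac12\min(z^2,1)$. Put $c=4-3\tau=1+3\theta_1$ and $\Lambda=4\kappa j/c$. Then $\Lambda\le12$, and
\[
4\sqrt{\kappa j}\,z-cz^2-\tfrac12\min(z^2,1)\le\tfrac{23}{24}\Lambda .
\]
In fact the left side is at most $\Lambda-\frac12$ if $z\ge1$, and at most $\frac{c}{c+1/2}\Lambda\le\frac89\Lambda$ if $z\le1$. Maximizing over $\rho_2$, we obtain
\[
E-G\le-(4+\tau)\kappa-6-6\tau+\frac{(12+2\kappa-2j+3\tau)^2}{22}+\frac{23}6\,\frac{\kappa j}{4-3\tau}.
\]
This is convex in $\kappa$ and in $j$ separately, so it suffices to take $\kappa\in\{2\theta_1,6\}$ and $j\in\{0,2\theta_1\}$. Using $\frac{\theta_1}{4-3\tau}\le\frac{4-\tau}{16}\le\frac14$, we get the following upper bounds.
\[
\renewcommand{\arraystretch}{1.4}
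\begin{array}{c|l|c|c}
(\kappa,j)&\text{upper bound}&\tau=0&\tau=1\\ \hline
(6,0)&-30-12\tau+\frac1{22}(24+3\tau)^2&-\frac{42}{11}&-\frac{195}{22}\\
(6,2\theta_1)&-30-12\tau+\frac1{22}(20+7\tau)^2+\frac{23}8(4-\tau)&-\frac7{22}&-\frac{21}{88}\\
(2\theta_1,0)&-14+2\tau+\frac1{22}(16-\tau)^2&-\frac{26}{11}&-\frac{39}{22}\\
(2\theta_1,2\theta_1)&-10-2\tau+\frac1{22}(12+3\tau)^2&-\frac{38}{11}&-\frac{39}{22}
\end{array}
\]
Each bound is convex in $\tau$, and hence negative on $[0,1]$. This settles the case $m\ge8$.

\emph{Step 4: $b=2$ and $m\le7$.} If $k=1$, then $m\ge5$ and $\rho_2=\tau=0$, so $E\le10-2m\le0<G$.

If $(m,k)=(7,3)$, then $1\le\theta\le3$, and so $G\ge6+6\theta$. We use $U_1$, Lemma \ref{lT}(a) and $\theta_1\tau\le\frac14$, and maximize over $\rho_2$ and $z$:
\[
E-G\le-16+\tfrac98-6\theta_2+\tfrac1{18}\big(10+2\theta_2+\tfrac{16}3\tau\big)^2+\tfrac{16}3(1-\tau)\theta_2 .
\]
This is separately convex in $\theta_2\in[0,2]$ and $\tau\in[0,1]$, and is less than $-1$ at the four corners.

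If $(m,k)=(6,2)$, then $\theta_2=\theta_1$, $|wB|^2=\theta_1\rho$ and $|fB|^2=\tau\rho$. We have $G\ge16\theta_1$ and $4T(B)\le8\theta_1z\le8\theta_1+2\theta_1z^2$. Hence
\[
E-G\le-8-8\theta_1+8\rho_2-\tfrac72\rho_2^2-2\tau z^2+\big(S(B)-3\theta_1y-\Gamma\big).
\]
For $\rho_2\le\frac23$, the bound $U_1$ gives $E-G\le-8+\frac{34}9+\frac52\theta_1+\frac{32}9\tau<0$. For $\rho_2\ge\frac23$, Lemma \ref{lS}(a) bounds the bracket by $6\theta_1+\frac43\tau\rho\le6\theta_1+2\tau z^2+\frac43\rho_2$. Then $E-G\le-8+\frac{28}3\rho_2-\frac72\rho_2^2\le-8+\frac{56}9<0$.

\emph{Step 5: $b=\frac12$ and $4\le m\le7$.} Here
\[
N\le2\rho\rho_2-\tfrac32\rho_2^2\le2y\rho_2+\tfrac16,\qquad S(B)-3\theta_1y\le\tfrac32+3\tau y .
\]
Lemma \ref{lT} gives $4T(B)\le2\kappa'(y+\frac12)$, where $\kappa'=\min\{2\theta,\sum\mu_\alpha\}$. So by \eqref{E},
\[
E\le\big(2\kappa'+3\tau-\tfrac32m\big)y+\kappa'+\tfrac{23}{12}-\tfrac m2 .
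\]
Since $w^*w=1-f^*f$ and $f$ is skew, at least two of the $\mu_\alpha$ are at most $\sqrt{1-\tau}$. Therefore
\[
2\kappa'+3\tau\le2(m-4)+4\sqrt{1-\tau}+3\tau\le2m-\tfrac{11}3\le\tfrac32m,
\]
and $E<\kappa'\le2\theta\le G$.
\end{proof}

\begin{Proposition}\label{inv}
Under the hypotheses of Theorem \ref{main}, we have $|\Ao|^2<y+b$ for $0<t<\tm$.
\end{Proposition}

\begin{proof}
Let $Q=|\Ao|^2-y-b$. By \eqref{key} with $s=1$, \eqref{G} and Proposition \ref{alg}, we have $\Box Q<0$ wherever $Q=0$. At $t=0$ the zeros of $Q$ are spatial maxima, so $\partial_tQ<0$ there. By compactness, $Q<0$ for small $t>0$. At a first later zero we would have $\Box Q\ge0$, which is impossible.
\end{proof}

\begin{Remark}\label{rem}
For $(m,k)=(4,2)$ and $(5,3)$, Proposition \ref{alg} is false with $b=2$. Take $f=0$, $w_\alpha=e_\alpha$, $B^1=\sqrt8\,(e_1e_1^T-e_2e_2^T)$, $B^2=(e_1e_2^T+e_2e_1^T)/\sqrt2$, and $B^3=0$ if $k=3$. Then equality holds in Lemma \ref{lR}, and $E=104-17m>2\theta(m-\theta)$. This is an obstruction to the method; it is not a counterexample to convergence.
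\end{Remark}

\section{The traceless second fundamental form}

The same computation shows that the pinching improves with time.

\begin{Proposition}\label{decay}
Under the hypotheses of Theorem \ref{main}, fix $t_0\in(0,\tm)$. There are $s_0\in(0,1)$ and $\delta>0$ such that
\[
|\Ao|^2\le s_0e^{-\delta(t-t_0)}(y+b)\qquad\text{for }t_0\le t<\tm .
\]
\end{Proposition}

\begin{proof}
By Proposition \ref{inv}, there is $s_0\in(0,1)$ with $|\Ao|^2<s_0(y+b)$ at time $t_0$. Put $\delta=2b(1-s_0)$, $s=s_0e^{-\delta(t-t_0)}$ and $Q=|\Ao|^2-s(y+b)$. At a zero of $Q$, \eqref{key} and \eqref{G} give
\[
\Box Q\le-G+sE-s(1-s)b\rho+\tfrac12\delta s\rho\le s(E-G)<0 .
\]
Hence $Q$ stays negative.
\end{proof}

In particular, $|A|^2\le a|H|^2+b$ for $t\ge t_0$, with $a=\frac1m+\frac{s_0}{m(m-1)}<\frac1{m-1}$.

\section{Finite maximal time}

We replace the integral estimates of \cite{PS} by a blow-up argument; compare \cite{V}. It relies on two known theorems.
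\begin{itemize}
\item Liu, Xu and Zhao \cite[Theorem 1.1]{LXZ}: for $m\ge4$ there is $b_0=b_0(m,n)$ such that every closed submanifold of $\cp^n$ with $|A|^2<\frac1{m-1}|H|^2-b_0$ contracts to a round point in finite time.
\item Ni and Wu \cite[Theorem 3.1]{NW}: a complete manifold of dimension at least $3$ is compact if its curvature operator $\mathcal R$ is bounded and satisfies $\mathcal R\ge\delta\,\mathrm{scal}\cdot\mathrm{id}>0$ for some $\delta>0$.
\end{itemize}
The compactness of complete pinched submanifolds of Euclidean space, which appears in the proof below, goes back to Lynch and Nguyen \cite{LN}.

\begin{Proposition}\label{finite}
Let $m\ge4$ and let $k$ be arbitrary. Suppose that $|A|^2\le a|H|^2+C$ on $[t_0,\tm)$, with constants $C$ and $0<a<\frac1{m-1}$. If $|A|$ is unbounded, then $\tm<\infty$ and $\mm_t$ contracts to a round point.
\end{Proposition}

\begin{proof}
Choose $(p_l,t_l)$ with $\Lambda_l=|A|(p_l,t_l)=\max_{\mm\times[0,t_l]}|A|\to\infty$, and rescale the flow parabolically by $\Lambda_l$ about these points. By the standard derivative estimates and compactness theorem, a subsequence converges smoothly, in the pointed sense, to a complete connected immersed flow $\mm^\infty_t\subset\mathbb R^{2n}$, $t\le0$. The limit satisfies $|A|\le1$, with equality at the base point, and $|A|^2\le a|H|^2$. On it, consider
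\[
v=y-|\Ao|^2=\tfrac1{m-1}|H|^2-|A|^2\ge\big(\tfrac1{m-1}-a\big)|H|^2 .
\]
In Euclidean space Lemma \ref{evol} holds without the ambient curvature terms, and $|\nabla A|^2\ge\frac3{m+2}|\nabla H|^2$. Lemma \ref{lR} with $B=\Ao$, together with $\rho\le y$, gives
\[
-\Box v\le\rho^2+(m-2)y\rho-(m-1)y^2+\big(2\rho-(m-2)y\big)\rho_2\le0 .
\]
Since $v$ is positive at the base point, the strong maximum principle shows that $v>0$ on $\mm^\infty_0$.

If $h$ is symmetric with eigenvalues $\lambda_i$, then $2\lambda_i\lambda_l\ge\frac1{m-1}(\tr h)^2-|h|^2$ for $i\ne l$, by the Cauchy--Schwarz inequality. We apply this to each normal component of $A$. The Gauss equation then gives $\mathcal R\ge\frac v2\,\mathrm{id}$. Also $0<\mathrm{scal}=|H|^2-|A|^2\le|H|^2$. By the theorem of Ni and Wu, $\mm^\infty_0$ is compact.

As $\mm$ is connected, the convergence is therefore global. So there is $c>0$ such that $\frac1{m-1}|H|^2-|A|^2\ge c\Lambda_l^2$ on the whole of $\mm_{t_l}$ for large $l$. The theorem of Liu, Xu and Zhao now applies to $\mm_{t_l}$.
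\end{proof}

\section{Infinite maximal time}

\begin{Proposition}\label{infinite}
Let $m\ge4$ and $k<m$. Suppose that $\tm=\infty$, that $|A|$ is bounded, and that $\max|\Ao|$ decays exponentially. Then $m$ is even and $\mm_t$ converges smoothly to a linear $\cp^{m/2}$.
\end{Proposition}

\begin{proof}
All derivatives of $A$ are uniformly bounded. For any tensor $K$ on $\mm_t$, Taylor's formula along geodesics gives
\[
\max|\nabla K|^2\le C\max|K|\,\max|\nabla^2K| .
\]
Hence $\nabla\Ao$ decays exponentially. By \eqref{G} we have $2\theta\le|\nabla\Ao|^2$, so $\Phi$ decays exponentially too. In particular $m$ is even.

Since $J$ is parallel,
\[
(\nabla_X\Phi)Y=fA(X,Y)-A(X,PY),
\]
and similarly $|\nabla P|+|\nabla f|\le C|A|$. Thus $\nabla^2\Phi$ is bounded, and $\nabla\Phi$ decays exponentially. The trace of $\nabla\Phi$ is $fH$, so
\[
|H|^2=|w(H)|^2+|fH|^2\le\theta|H|^2+m|\nabla\Phi|^2 .
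\]
Therefore $H$ decays exponentially. The same follows for $A$ and, by interpolation, for all its derivatives. Integrating the flow in time, we see that $F(\cdot,t)$ converges smoothly to an immersion with $A=0$ and $\Phi=0$. Such an immersion covers a linear $\cp^{m/2}$, which is simply connected, so it is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The invariance is Proposition \ref{inv}. If $|A|$ is unbounded, Propositions \ref{decay} and \ref{finite} give 1). If $|A|$ is bounded, then $\tm=\infty$, and Propositions \ref{decay} and \ref{infinite} give 2).
\end{proof}

\section{Extensions to arbitrary codimension and to hypersurfaces}

In this section $C$ denotes positive constants which depend only on $m$.

\begin{proof}[Proof of Theorem \ref{ext}(a)]
Let $\eta=cy^{-1/3}$ and $\psi(y)=y+2-\eta$, where $c\ge10$ will depend only on $m$. With $C_m=c(m(m-1))^{1/3}$, the hypothesis reads $|\Ao|^2<\psi(y)$. By compactness there is $s\in[\frac12,1)$ such that $Q=|\Ao|^2-\Psi(y)$ is negative on $\mm_0$, where $\Psi=s\psi$. The function $\Psi$ is concave. Wherever $\Psi\ge0$, we have $y\ge4$ and $0<\Psi'\le\frac32$.

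Consider a zero of $Q$. Put $B=\Ao$ and $\omega=\Psi-y\Psi'=s(2-\frac43\eta)$. By concavity, $\Box Q\le\Box|\Ao|^2-\Psi'\Box y$. The gradient terms are at most $C$, by \eqref{kato2} with $a=\frac{2m+1}{2m(m-1)}<\frac3{m+2}$. Lemmas \ref{evol} and \ref{lR} give
\begin{align*}
\Box Q\le{}&C+\big[\omega(\rho+(m-1)y)-m(\rho+y\Psi')\big]\\
&+\big[2\rho+y\Psi'-(m-1)y\big]\rho_2-\tfrac32\rho_2^2+\big[S(B)-3\theta_1y\Psi'+4T(B)\big].
\end{align*}
Since $\rho=s\psi\le y+2$, the first bracket is at most
\[
s\big(4-2m+\tfrac23m\eta-\tfrac43(m-1)\eta y\big)\le-s\eta y\le-\tfrac c2y^{2/3}.
\]
The second is at most $4$, because $2\rho+y\Psi'\le3y+4$. The third is at most $6+C(z+\rho_2)$, by Lemmas \ref{lS}(b) and \ref{lT}(a) and $\theta\le m$. As $z^2\le2y\rho_2$, Young's inequality yields $\Box Q\le(C-\frac c2)y^{2/3}$. This is negative if $c$ is large enough.

Thus $Q<0$ is preserved. It follows that $y\ge4$ for all times, and that the pinching hypothesis of Proposition \ref{finite} holds. If $|A|$ were bounded, then $\tm=\infty$ and the volume would tend to zero, since $\partial_td\mu=-|H|^2d\mu$. But a bound on $|A|$ gives a positive lower bound on the volume. So $|A|$ is unbounded, and Proposition \ref{finite} applies.
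\end{proof}

For hypersurfaces we exploit the good term $-3|LB|^2$ in $S(B)$. It can vanish, but we show that at large curvature it does so in a nondegenerate way.

\begin{proof}[Proof of Theorem \ref{ext}(b)]
Let $h$ be the shape operator, and put
\[
W=y+2,\qquad Y=[P,h],\qquad q=|Y|^2/W,\qquad\Theta=W+|\nabla A|^2 .
\]
All estimates are made at points where $|\Ao|^2\le y+3$, so that $|h|^2\le mW$ and $q\le C$. Since $k=1$, we have $\Phi P=0$, and \eqref{kato} gives
\begin{equation}\label{kato3}
|\nabla A|^2\ge2(m-1),\qquad|\nabla A|^2-\tfrac1{m-1}|\nabla H|^2\ge c_1|\nabla A|^2,
\end{equation}
with $c_1=\frac{2m-5}{3(m-1)}$.

\emph{Step 1: the evolution of $q$.} We have
\begin{equation}\label{dP}
(\nabla_XP)Z=\la hX,Z\ra w_1-\la w_1,Z\ra hX .
\end{equation}
Hence $|\nabla P|\le CW^{1/2}$ and $|\Delta P|\le C(W+|\nabla A|)$. Along the flow, $|\partial_tg|\le CW$, $|\partial_tP|\le C(W+|\nabla A|)$ and $|\Box h|\le CW^{3/2}$. Therefore
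\[
|\nabla Y-[\nabla P,h]|\le C|\nabla A|,\qquad|\Box Y|\le CW^{1/2}(W+|\nabla A|).
\]
Also $|\nabla W|\le CW^{1/2}|\nabla A|$ and $|\Box W|\le C(W^2+|\nabla A|^2)$. The quotient rule now gives
\begin{equation}\label{dq}
\Big|\Box q+\frac{|\nabla Y|^2}W\Big|\le C\sqrt q\,\Theta,\qquad|\nabla q|^2+|\Box q|\le C\Theta .
\end{equation}

\emph{Step 2: nondegeneracy.} We claim that there are $c_0,\delta>0$, depending only on $m$, such that $|[\nabla P,h]|^2\ge4c_0W^2$ whenever
\begin{equation}\label{region}
q\le\delta,\qquad W\ge1/\delta,\qquad|\Ao|^2\ge(1-\delta)y .
\end{equation}
If not, a limit of matrices $h/\sqrt W$ is a symmetric matrix $h\ne0$ with $|h|^2=\frac1{m-1}(\tr h)^2$, which commutes with $P$ and with all the endomorphisms \eqref{dP}. Since $\ker P=\mathbb Rw_1$, we have $hw_1=\lambda_0w_1$ for some $\lambda_0$. Let $X\perp w_1$ be a unit eigenvector with eigenvalue $\lambda$. Evaluating $[\nabla_XP,h]=0$ on $X$ gives $\lambda(\lambda-\lambda_0)=0$. So $\lambda_0\ne0$, all eigenvalues are $0$ or $\lambda_0$, and $h$ has rank $m-1$. But $\ker h$ is a $P$-invariant subspace of $w_1^\perp$, on which $P$ is a complex structure, so its dimension is even. This contradiction proves the claim.

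We decrease $\delta$ so that $\delta\le\frac12$, $2m\delta\le c_0$ and, by \eqref{dq},
\begin{equation}\label{dq2}
\Box q\le-c_0W+C|\nabla A|^2\qquad\text{in the region \eqref{region}}.
\end{equation}

\emph{Step 3: a modified pinching condition.} Fix a smooth $\phi:[0,\infty)\to[\frac\delta2,2\delta]$ with $\phi(q)=2\delta-q$ on $[0,\delta]$. For $\ep\in(0,1]$ and $s_0\in(0,1)$, put
\[
b=2+\ep\phi(q)\le3,\qquad s=s_0e^{-(1-s_0)t},\qquad Q=|\Ao|^2-s(y+b).
\]
At a zero of $Q$ we have $|LB|^2\ge qW$. Since $m\ge5$, \eqref{E} becomes
\[
E=m(b-2)y+b(b-m+3)-3|LB|^2\le\ep c_0W-3qW .
\]
So \eqref{key} and \eqref{kato3} give
\[
\tfrac1s\Box Q\le-c_1|\nabla A|^2-(1-s)W-3qW+\ep\big(c_0W-\Box\phi(q)\big).
\]
If $q<\delta$, $W\ge1/\delta$ and $s\ge1-\delta$, the last bracket is at most $C|\nabla A|^2$ by \eqref{dq2}. In all other cases it is at most $C\Theta$ by \eqref{dq}, while the first three terms add up to at most $-\Theta/C$ by \eqref{kato3}. Hence there is $\ep=\ep(m)$, independent of $s_0$, such that $\Box Q<0$ at every zero of $Q$.

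Set $\ep_m=\ep\delta/4$. The hypothesis gives $Q<0$ at $t=0$ for some $s_0<1$, and so
\[
|\Ao|^2\le s_0e^{-(1-s_0)t}(y+3)
\]
for all $t$. Since $m$ is odd, Proposition \ref{infinite} shows that $|A|$ cannot be bounded. We conclude by Proposition \ref{finite}.
\end{proof}

\section{Optimality}

The closed totally geodesic submanifolds of $\cp^n$ of dimension $m\ge2$ are the standard $\rp^m$ and $\cp^{m/2}$ \cite[Theorem 3.25]{Be}. Thus 1) implies that $\mm$ is a sphere, and 2) implies that $\mm$ covers one of these two spaces.

Our first example is the analogue of the thin products $\mathbb S^1\times\mathbb S^{m-1}$ in the sphere.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $\gamma$ be a closed geodesic. The bundle $\{\gamma',J\gamma'\}^\perp$ is parallel along $\gamma$, has holonomy $-\mathrm{id}$, and has rank $2n-2\ge m$. Choose a parallel subbundle $V$ of rank $m$, and for small $r>0$ let
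\[
\mm_r=\{\exp(r\xi):\xi\in V,\ |\xi|=1\}.
\]
This is an embedded $\mathbb S^{m-1}$-bundle over the circle. Its fundamental group is infinite, so both 1) and 2) fail.

For a unit vector $\xi\in V$, the Jacobi operator of $\xi$ has eigenvalue $4$ on $J\xi$ and eigenvalue $1$ on $\{\xi,J\xi\}^\perp$, which contains $\gamma'$. Hence, at $\exp(r\xi)$, the distance tube about $\gamma$ has principal curvature $-\tan r$ in the direction obtained from $\gamma'$ by parallel transport. Its other principal curvatures are $\frac1r+O(r)$. The first direction is tangent to $\mm_r$, because $V$ is parallel. So the shape operator $h$ of $\mm_r$ with respect to $-\partial_r$ is block diagonal, with blocks $-\tan r$ and $\frac1r\mathrm{id}_{m-1}+O(r)$. It follows that
\[
|h|^2-\tfrac1{m-1}(\tr h)^2=2+O(r^2).
\]
In Fermi coordinates along $\gamma$ the Christoffel symbols are $O(r)$, and $\mm_r$ is a Euclidean cylinder whose Euclidean second fundamental form is parallel to $\partial_r$. So the components of $A$ orthogonal to $\partial_r$ are $O(r)$. We conclude that $|A|^2-\frac1{m-1}|H|^2\to2$ and $|H|\to\infty$ uniformly as $r\to0$.
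\end{proof}

The second example rests on the instability of $\rp^m$, a special case of a theorem of Lawson and Simons \cite{LS}.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Since $k\ge m$, there are totally geodesic inclusions $\rp^m\subset\cp^m\subset\cp^n$. Let $X\ne0$ be a Killing field of $\rp^m$, so that $\int|\nabla X|^2=(m-1)\int|X|^2$. The field $JX$ is normal, and $\nabla^\perp JX=J\nabla X$. The second variation of volume in this direction is
\[
\int_{\rp^m}\big(|\nabla X|^2-(m+3)|X|^2\big)=-4\int_{\rp^m}|X|^2<0 .
\]
Hence there are embeddings $\mm_0$ of $\rp^m$ with $\max|A|$ arbitrarily small and with volume strictly less than that of the totally geodesic $\rp^m$. Case 1) is excluded because $\rp^m$ is not a sphere. In case 2) the limit cannot cover $\cp^{m/2}$, which is simply connected, so it would cover the totally geodesic $\rp^m$. This is impossible, because the volume does not increase along the flow.
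\end{proof}

\begin{thebibliography}{LXZ}
\bibitem[AB]{AB} B. Andrews, C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010), 357--395.
\bibitem[Ba]{Ba} C. Baker, \emph{The mean curvature flow of submanifolds of high codimension}, PhD thesis, arXiv:1104.4409.
\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.
\bibitem[H1]{H1} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.
\bibitem[H2]{H3} G. Huisken, \emph{Deforming hypersurfaces of the sphere by their mean curvature}, Math. Z. 195 (1987), 205--219.
\bibitem[Ko]{Ko} N. Koike, \emph{The behaviour of the mean curvature flow for pinched submanifolds in rank one symmetric spaces}, Osaka J. Math. 59 (2022), 905--950.
\bibitem[LS]{LS} H. B. Lawson, J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.
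\bibitem[LX]{LX} L. Lei, H. Xu, \emph{Mean curvature flow of arbitrary codimension in complex projective spaces}, arXiv:1605.07963.
\bibitem[LL]{LL} A.-M. Li, J. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. 58 (1992), 582--594.
\bibitem[LXZ]{LXZ} K. Liu, H. Xu, E. Zhao, \emph{Mean curvature flow of higher codimension in Riemannian manifolds}, arXiv:1204.0107.
\bibitem[LN]{LN} S. Lynch, H. T. Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, arXiv:1709.09697.
\bibitem[NW]{NW} L. Ni, B. Wu, \emph{Complete manifolds with nonnegative curvature operator}, Proc. Amer. Math. Soc. 135 (2007), 3021--3028.
\bibitem[PS]{PS} G. Pipoli, C. Sinestrari, \emph{Mean curvature flow of pinched submanifolds of $\cp^n$}, arXiv:1502.00519.
\bibitem[V]{V} A. A. Vogiatzi, \emph{High codimension mean curvature flow in the complex projective space}, arXiv:2311.01407.
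\end{thebibliography}
\end{document}
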